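\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\textnormal{Vol}}
\newcommand{\Per}{\textnormal{Per}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\Var}{\textnormal{\textbf{Var}}}
\newcommand{\dK}{d_{\mathcal{K}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\GP}{G_n^{\mathrm{P}}}
\newcommand{\GB}{G_n^{\mathrm{B}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
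\renewcommand{\ge}{\geqslant}

\title{Voronoi volume estimation for arbitrary sets:\\ variance and sharp Berry-Esseen bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We study the volume of the Voronoi approximation of a set $K\subset\R^d$, built from $n$ uniform points or from a Poisson process of intensity $n$, with no assumption on the boundary of $K$. Up to constant factors, its variance is $n^{-2}N_n$, where $N_n$ is an explicit integral measuring the contact between $K$ and its complement at scale $n^{-1/d}$. Its total variation distance to the Gaussian law is $O(N_n^{-1/2})$, and Edgeworth expansions hold to every order. In particular, when $d\ge2$ the central limit theorem holds for every Borel set of positive finite volume. Among the sets with boundary of Minkowski dimension $s$ considered by Lachi\`eze-Rey and Vega, the rate $n^{-s/2d}$ cannot be improved if $s>d-1$. In contrast, smooth sets converge polynomially faster than the rate $n^{-(d-1)/2d}$, which had been presumed optimal.

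\paragraph{Notations} We write $\Vol$ for Lebesgue measure, $d(\cdot,\cdot)$ for distances, $B(x,r)$ for open balls, $\kappa_d=\Vol(B(0,1))$ and $\partial K_r=\partial K+B(0,r)$. The perimeter of $K$ in the sense of De Giorgi is $\Per(K)$. When it is finite, $\partial^*K$ is the essential boundary and $\nu$ the outer unit normal.

The $m$-th cumulant of a random variable $U$ is $\gamma_m(U)$, and $Z$ is a standard Gaussian variable, with density $\phi$. The Kolmogorov and total variation distances are $\dK$ and $\dTV$, so that $\dK\le\dTV$. The Fourier transform of a measure $\mu$ on $\R$ is $\hat\mu(\theta)=\int e^{i\theta t}\mu(dt)$.

In all that follows $K\subset\R^d$ is a Borel set with $0<\Vol(K)<\infty$. Unless otherwise stated, the positive constants $c,C$ depend only on $d$ and, for binomial input, on the margin $\delta$ introduced below. Subscripts indicate further dependence. We write $a\asymp b$ when $a/b$ is bounded away from $0$ and $\infty$.

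\section*{Background}

Given a locally finite set $\chi$, the Voronoi approximation $K_\chi$ consists of the points whose nearest neighbour in $\chi$ belongs to $K$. Two random inputs are commonly used. With \emph{Poisson input}, $\chi$ is a stationary Poisson process of intensity $n$ on $\R^d$. With \emph{binomial input}, $\chi$ consists of $n$ independent uniform points of $[0,1]^d$, the approximation is restricted to this cube, and $K\subset[\delta,1-\delta]^d$ for some $\delta>0$. In both cases we put
\[
G_n=n\big(\Vol(K_\chi)-\Vol(K)\big),\qquad \sigma_n^2=\Var(G_n),\qquad W_n=G_n/\sigma_n .
\]

The estimator goes back to Khmaladze and Toronjadze \cite{KT}. Penrose \cite{Pen} proved that it is consistent whatever the boundary of $K$, but the results on its fluctuations have required some regularity. Variance upper bounds were obtained for convex sets in \cite{HR} and for sets of finite perimeter in \cite{RSZ}. Schulte \cite{Sch} proved a matching lower bound and a central limit theorem for convex sets. Exact variance asymptotics are due to Yukich \cite{Yuk} for smooth sets, and to Th\"ale and Yukich \cite{TY} for a larger class of sets with rectifiable boundary.

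Fractal boundaries were treated by Lachi\`eze-Rey and Peccati \cite{LP} and Lachi\`eze-Rey and Vega \cite{LV}. In \cite[Th.~3]{LV}, $K$ is compact, is the support of $\Vol(K\cap\cdot)$, and satisfies for some $s<d$ and all small $r$
\begin{equation}\label{eq:H}\tag{$H_s$}
\Vol(\partial K_r)\asymp r^{d-s},\qquad \int_{K\times K^c}\one_{\|x-y\|\le r}\,dx\,dy\ge c_K\,r^d\,\Vol(\partial K_r).
\end{equation}
The second requirement is called \emph{boundary permeability}. The conclusion, for binomial input, is that
\begin{equation}\label{eq:old}
\sigma_n^2\asymp n^{s/d},\qquad \dK(W_n,Z)\le C_{K,\varepsilon}\,n^{-s/2d}(\ln n)^{4-s/d+\varepsilon}.
\end{equation}
The same paper constructs a set $K_{\text{cantor}}\subset\R$ which is not permeable. Simulations there point to a central limit theorem, with a variance of $\Vol(K_\chi)$ close to $n^{-1.8}$.

The best rates we know of are those of Lachi\`eze-Rey, Schulte and Yukich \cite{LSY}. Their general bound for stabilizing functionals contains no logarithm. It gives $\dK=O(1/\sigma_n)$ once $\sigma_n^2$ is known to be comparable with the mean number of sample points near $\partial K$, as it is under \eqref{eq:H}. For Voronoi approximation of sufficiently regular sets they obtain the rate $n^{-(d-1)/2d}$, and they describe their rates as presumably optimal.

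\section*{Approach and main results}

We show that both conditions in \eqref{eq:H} can be dropped. The quantity which governs the fluctuations is the integral in the permeability condition, taken without reference to $\partial K$:
\[
N_n=N_n(K)=n^2\int_{K\times K^c}\one_{\|x-y\|\le n^{-1/d}}\,dx\,dy .
\]
Suppose that $N_n\ge1$ and, for binomial input, that $n\ge n_0(d,\delta)$. Theorems~\ref{th:var} and~\ref{th:edge} give
\begin{equation}\label{eq:main}
cN_n\le\sigma_n^2\le CN_n,\qquad \dTV(W_n,Z)\le CN_n^{-1/2},
\end{equation}
with constants that are uniform in $K$. Under \eqref{eq:H} one has $N_n\asymp n^{s/d}$, so \eqref{eq:old} holds in total variation and without the logarithm. For an arbitrary set, \eqref{eq:main} implies
\begin{equation}\label{eq:univ}
\dTV(W_n,Z)\le C\big(n\Vol(K)\big)^{-(d-1)/2d}.
\end{equation}
In dimension one the central limit theorem fails exactly for finite unions of intervals. It holds for $K_{\text{cantor}}$, where the variance turns out to be of order $n^{-2}\ln n$.

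The second bound in \eqref{eq:main} is the first of a sequence of Edgeworth expansions. The next one identifies the error of the normal approximation:
\begin{equation}\label{eq:exact}
\left|\dK(W_n,Z)-\frac{|\gamma_3(W_n)|}{6\sqrt{2\pi}}\right|\le\frac{C}{N_n}.
\end{equation}
This allows us to decide when the Berry-Esseen rate is the true one. For each $s\in(d-1,d)$ some set satisfying \eqref{eq:H} has $\limsup n^{s/2d}\dK(W_n,Z)>0$ (Theorem~\ref{th:sharp}). If $d\ge2$, no set of finite perimeter attains the rate $n^{-(d-1)/2d}$, and for a $\mathcal C^2$ boundary
\begin{equation}\label{eq:smooth}
\dTV(W_n,Z)\le C_K\big(n^{-(d+1)/2d}+n^{-(d-1)/d}\big)
\end{equation}
(Theorem~\ref{th:per}). In the plane this is $n^{-1/2}$ instead of $n^{-1/4}$. Theorem~\ref{th:per} also extends the variance asymptotics of \cite{TY,Yuk}, for homogeneous input, to all sets.

The proofs rest on two estimates. The first says that $\log\E e^{zG_n}$ is holomorphic and of order at most $N_n$ in a fixed disc. We use a polymer expansion in the manner of Koteck\'y and Preiss \cite{KP} and Dobrushin \cite{Dob}, and reach binomial input by a saddle point argument, as in analytic de-Poissonization \cite{JS}. The important feature is that the weight of a polymer is bounded \emph{linearly} by the contact between $K$ and $K^c$ inside it. Cumulant bounds for general stabilizing functionals, with higher powers of $m!$ than ours, can be found in \cite{ERS}.

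The second estimate says that the characteristic function of $G_n$ is exponentially small away from the origin. Here we isolate independent local configurations, a device used for variance lower bounds since Avram and Bertsimas \cite{AB}; see also Cong and Xia \cite{CX} for total variation bounds on other geometric statistics. Our configuration is chosen so as to work however $K$ cuts through it. The passage from these estimates to Edgeworth expansions follows the classical Fourier method \cite{Pet}.

\section*{Plan}

Section~\ref{sec:contact} collects the deterministic properties of $N_n$. The two estimates are proved in Section~\ref{sec:unit}. In Section~\ref{sec:voronoi} we deduce the variance bounds and the expansions, examine sets of finite perimeter, and end with the examples showing that the rate is sharp.

\section{Contact between a set and its complement}\label{sec:contact}

Let $\X$ be either $\R^d$ or a flat cubic torus $\T$ of side larger than $2$. For a Borel set $A\subset\X$ of finite volume, with indicator function $u$, and for $h\in\R^d$, put
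\[
\omega_A(h)=\int_\X|u(x+h)-u(x)|\,dx,\qquad N(A)=\frac12\int_{B(0,1)}\omega_A=\int_{A\times A^c}\one_{d(x,y)\le1}\,dx\,dy .
\]
Thus $N_n(K)=N(n^{1/d}K)$, which makes sense for every real $n>0$. The definitions give at once
\begin{gather}
N(A\cup A')\le N(A)+N(A'),\qquad |N(A)-N(A')|\le\kappa_d\Vol(A\Delta A'),\label{eq:Nbasic}\\
N_n\le\kappa_d\,n\Vol(K),\qquad N_n\le\kappa_d\,n\Vol(\partial K_{n^{-1/d}}).\label{eq:Nupper}
\end{gather}
In particular \eqref{eq:H} is equivalent to the pair of bounds $\Vol(\partial K_r)\le C_Kr^{d-s}$ and $N_n\ge c_Kn^{s/d}$, for small $r$ and large real $n$.

\begin{lemma}\label{lem:omega}
For every ball $B\subset\R^d$ of radius $\rho$ and every $h\in\R^d$,
\[
\omega_A(h)\le C(1+\|h\|)N(A),\qquad N(A)\le C_\rho\int_B\omega_A .
\]
\end{lemma}

\begin{proof}
The function $\omega_A$ is even and subadditive, so $\omega_A(h)\le\omega_A(h+x)+\omega_A(x)$. For $\|h\|\le\rho/2$, average over $x$ in the ball concentric with $B$ of radius $\rho/2$ to get $\omega_A(h)\le C_\rho\int_B\omega_A$. By subadditivity, $\omega_A(h)\le C_\rho(1+\|h\|)\int_B\omega_A$ for all $h$. Both claims follow.
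\end{proof}

We shall use two known facts about the perimeter. First, $\Per(K)<\infty$ if and only if $\omega_K(h)\le C_K\|h\|$ for all $h$, and in that case \cite{Gal}
\begin{equation}\label{eq:Gal}
\lim_{t\to\infty}t\,\omega_K(h/t)=\int_{\partial^*K}|h\cdot\nu|\,d\mathcal H^{d-1}.
\end{equation}
Second, if $\Per(K)<\infty$ and $F\subset\R^d$ is finite and non-empty, then \cite[Th.~1.1]{KR}
\begin{equation}\label{eq:KR}
\lim_{t\to\infty}t\big(\Vol(K+t^{-1}F)-\Vol(K)\big)=\int_{\partial^*K}\max_{h\in F}\,(h\cdot\nu)\,d\mathcal H^{d-1}.
\end{equation}

\begin{proposition}\label{prop:growth}
If $n\Vol(K)\ge1$ then $N_n\ge c(n\Vol(K))^{1-1/d}$. As $n\to\infty$, the ratio $N_n/n^{1-1/d}$ stays bounded if $\Per(K)<\infty$, and tends to infinity otherwise.
\end{proposition}

\begin{proof}
Let $t=n^{1/d}$ and $A=tK$. Since $\int\Vol(A\cap(A+h))\,dh=\Vol(A)^2$, the centred ball of volume $2\Vol(A)$ contains some $h$ with $\Vol(A\cap(A+h))\le\Vol(A)/2$. For this $h$,
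\[
\Vol(A)\le\omega_A(h)\le C\big(1+\Vol(A)^{1/d}\big)N(A),
\]
which proves the first claim. Next, $t^{1-d}N_n=\frac12\int_{B(0,1)}t\,\omega_K(h/t)\,dh$ is bounded if $\Per(K)<\infty$. Conversely, $\omega_K(h)=t^{-d}\omega_A(th)\le C(t^{-1}+\|h\|)t^{1-d}N_n$, so $\Per(K)<\infty$ as soon as $t^{1-d}N_n$ is bounded along a subsequence.
\end{proof}

When $d=1$, a set of finite perimeter is, up to a null set, a union of $k\ge1$ intervals with disjoint closures, and $N_n=k$ for large $n$. In every other case $N_n\to\infty$. For a fixed set, the condition $N_n\ge1$ is therefore always met eventually.

\section{Estimates at unit intensity}\label{sec:unit}

In this section the torus $\T$ has volume $v$, larger than a constant depending on $d$. Let $\eta$ be a Poisson process of intensity $1$ on $\X$, and $\pi(y)$ the point of $\eta$ nearest to $y$, with $\pi(y)=y$ if $\eta$ is empty. Ties only concern a null set of $y$. We fix $A\subset\X$, write $u=\one_A$ and $N=N(A)$, and study
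\[
G=G(A)=\int_\X\big(u(\pi(y))-u(y)\big)\,dy .
\]
The law of $\pi(y)-y$ does not depend on $y$, so $\E G=0$. On the torus the same is true conditionally on the total number $M$ of points, so that
\begin{equation}\label{eq:unbiased}
\E(G\mid M)=0 .
\end{equation}

\subsection{Exponential moments}

\begin{proposition}\label{prop:polymer}
Let $\X=\T$. There are $z_0,\zeta_0\in(0,1/2)$, depending only on $d$, and a holomorphic function $H$ on $\{|z|<z_0,\ |\zeta|<\zeta_0\}\subset\mathbb C^2$ such that
\begin{equation}\label{eq:Hbound}
\E e^{zG+\zeta M}=\exp\big(v(e^\zeta-1)+H(z,\zeta)\big),\qquad |H(z,\zeta)|\le CN|z|^2 .
\end{equation}
Moreover, for $|z|<z_0$ and real $t$ with $\zeta_0/4\le|t|\le\pi$,
\begin{equation}\label{eq:far}
|\E e^{zG+itM}|\le e^{-cv}.
\end{equation}
\end{proposition}

\begin{proof}
Fix the constants
\[
a=(4d+5)^d,\quad \tau=\frac{27^{-d}}{4e^2},\quad \varepsilon=\Big(\frac\tau4\Big)^a,\quad b_0=2\ln\frac1\varepsilon,\quad z_0=\frac{\varepsilon}{4b_0},\quad \zeta_0=\frac1{\sqrt{2b_0}} .
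\]
Tile $\T$ by congruent cubes $Q_i$, $i\in I=(\mathbb Z/\ell\mathbb Z)^d$, of volume $b\in[b_0,2b_0]$, and write $Q_S=\bigcup_{i\in S}Q_i$. Give $I$ the sup-distance, with closed balls $\beta(i,k)$, and call two indices adjacent when they are at distance $1$. Let $G_i$ be the part of the integral $G$ coming from $y\in Q_i$. Since $|G_i|\le b$,
\begin{equation}\label{eq:small}
|e^{zG_i}-1|\le\varepsilon\min(1,|G_i|)\qquad\text{for }|z|<z_0 .
\end{equation}

\emph{Step 1: expansion.} Let $R_i$ be the distance from $i$ to the nearest index whose cube meets $\eta$, with $R_i=\ell$ if there is none. If $R_i=k<\ell$, every $y\in Q_i$ is within $\sqrt d(k+1)$ side lengths of $\eta$. Hence, for every $k$, the variable $\one_{R_i=k}(e^{zG_i}-1)$ only depends on the points in the cubes indexed by $\beta(i,(d+1)(k+1))$. Put $D_i=\beta(i,(d+1)(R_i+1))$ and $D_J=\bigcup_{i\in J}D_i$. Expanding $\prod_i(1+(e^{zG_i}-1))$ gives
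\[
e^{zG}=\sum_{S\subset I}\Xi_S,\qquad \Xi_S=\sum_{J\subset S}\one_{D_J=S}\prod_{i\in J}(e^{zG_i}-1).
\]
Summing over the possible values of the $R_i$ shows that $\Xi_S$ only depends on $\eta\cap Q_S$. As each $D_i$ is connected, $\Xi_S$ is the product of the $\Xi_{S'}$ over the connected components $S'$ of $S$.

\emph{Step 2: size of the terms.} Let $\E_\lambda$ denote expectation when $\eta$ has intensity $\lambda$. We claim that for $S\ne\emptyset$ and $\lambda\in[1/2,2]$,
\begin{equation}\label{eq:Xi}
\E_\lambda|\Xi_S|\le\tau^{|S|}\min\big(1,2\mathcal E(S)\big),\qquad \mathcal E(S)=\int_{Q_S\times Q_S}|u(x)-u(y)|\,dx\,dy .
\end{equation}
Let $E_S$ be the set of $i\in S$ whose cube is empty, and suppose that $D_J=S$. For $i\in J$ put $r_i=\max(R_i-1,0)$, so that $\beta(i,r_i)\subset J\cup E_S$. Selecting greedily by decreasing radius, we find a disjoint subfamily of these balls such that each $\beta(i,r_i)$ meets a selected $\beta(j,r_j)$ with $r_j\ge r_i$. Then $D_i\subset\beta(j,(2d+2)(r_j+1))$. Since $|\beta(j,k)|=\min(2k+1,\ell)^d$, the last ball has at most $a|\beta(j,r_j)|$ elements. It follows that $|S|\le a(|J|+|E_S|)$.

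Furthermore, $\pi(y)\in Q_S$ for $y\in Q_i$ and $i\in J$, so that
\[
|G_i|\le Y_S:=\sum_{x\in\eta\cap Q_S}\int_{Q_S}|u(x)-u(y)|\,dy .
\]
Together with \eqref{eq:small}, these two facts give
\[
|\Xi_S|\le2^{|S|}\varepsilon^{|S|/a}\,\varepsilon^{-|E_S|}\min(1,Y_S).
\]
The cubes are empty independently, each with probability at most $\varepsilon$, so $\E_\lambda\varepsilon^{-|E_S|}\le2^{|S|}$. Adding a point cannot enlarge $E_S$, so Mecke's formula gives $\E_\lambda(Y_S\varepsilon^{-|E_S|})\le\lambda\mathcal E(S)2^{|S|}$. This proves \eqref{eq:Xi}.

Let $q(\zeta)=\exp(b(e^\zeta-1))$. By independence,
\begin{equation}\label{eq:sumS}
\E e^{zG+\zeta M}=\sum_{S\subset I}q(\zeta)^{|I|-|S|}\,\E\big(\Xi_Se^{\zeta|\eta\cap Q_S|}\big).
\end{equation}
For $\zeta_0/4\le|t|\le\pi$ we have $|q(it)|\le e^{-2bt^2/\pi^2}\le e^{-1/(16\pi^2)}<0.994$, while $\tau<0.002$. At $\zeta=it$ the sum \eqref{eq:sumS} thus has modulus at most $(\tau+|q(it)|)^{|I|}\le0.996^{|I|}$, which is \eqref{eq:far}.

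\emph{Step 3: taking the logarithm.} Let $|\zeta|<\zeta_0$. A \emph{polymer} is a non-empty connected subset of $I$, and two polymers are \emph{compatible} if their union is not connected. Give a polymer $S$ the weight $w(S)=q(\zeta)^{-|S|}\E(\Xi_Se^{\zeta|\eta\cap Q_S|})$, which is holomorphic in $(z,\zeta)$. For a family $\mathcal P$ of polymers, let $\mathcal Z(\mathcal P)$ be the sum of $\prod w(S)$ over all sets of pairwise compatible members of $\mathcal P$, the empty set included. By Step~1, \eqref{eq:sumS} equals $e^{v(e^\zeta-1)}\mathcal Z(\mathcal P_0)$, where $\mathcal P_0$ is the family of all polymers.

Put $\lambda=e^{\Re\zeta}$. Tilting by $\lambda^{|\eta\cap Q_S|}$ changes the intensity in $Q_S$ to $\lambda$, and $q(\Re\zeta)/|q(\zeta)|=\exp(b\lambda(1-\cos\Im\zeta))\le e$. So \eqref{eq:Xi} gives
\[
\bar w(S):=e^{|S|}|w(S)|\le(e^2\tau)^{|S|}\min\big(1,2\mathcal E(S)\big).
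\]
At most $9^{dk}$ polymers of size $k$ contain a given index $i$, as one sees by walking around a spanning tree. Hence $\sum_{S\ni i}\bar w(S)\le\sum_{k\ge1}(3^{-d}/4)^k\le3^{-d}/2$, and the sum of $\bar w$ over the polymers incompatible with a given $S$ is at most $|S|/2$.

Following \cite{Dob}, we show by induction on $|\mathcal P|$ that $\mathcal Z(\mathcal P)\ne0$ and
\begin{equation}\label{eq:ratio}
\left|\frac{\mathcal Z(\mathcal P)}{\mathcal Z(\mathcal P\setminus\{S\})}-1\right|\le\bar w(S)\le\frac12\qquad\text{for }S\in\mathcal P .
\end{equation}
We have $\mathcal Z(\mathcal P)=\mathcal Z(\mathcal P\setminus\{S\})+w(S)\mathcal Z(\mathcal P')$, where $\mathcal P'$ consists of the members compatible with $S$. Remove the other members $S'$ of $\mathcal P\setminus\{S\}$ one at a time. The induction hypothesis gives $|\mathcal Z(\mathcal P')/\mathcal Z(\mathcal P\setminus\{S\})|\le\prod(1-\bar w(S'))^{-1}\le e^{|S|}$, and \eqref{eq:ratio} follows.

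Now enumerate $\mathcal P_0$, and let $H$ be the sum of the principal logarithms of the successive ratios \eqref{eq:ratio}. Then $H$ is holomorphic, $e^H=\mathcal Z(\mathcal P_0)$ and $|H|\le2\sum_S\bar w(S)$. A polymer such that $Q_S$ contains both $x$ and $y$ has at least $c\,d(x,y)$ elements. Therefore
\[
|H|\le4\sum_{S\in\mathcal P_0}(e^2\tau)^{|S|}\mathcal E(S)\le C\int_{\T^2}|u(x)-u(y)|e^{-c\,d(x,y)}dx\,dy\le C\int_{\R^d}\omega_A(h)e^{-c\|h\|}dh ,
\]
which is at most $CN$ by Lemma~\ref{lem:omega}. All weights vanish at $z=0$, so $H(0,\zeta)=0$, and $\partial_zH(0,\zeta)=0$ by \eqref{eq:unbiased}. Schwarz's lemma yields \eqref{eq:Hbound}.
\end{proof}

\subsection{Conditioning on the number of points}

\begin{proposition}\label{prop:saddle}
Let $\X=\T$, with $v=n$ a large enough integer. There is $z_1>0$, depending only on $d$, such that for $|z|\le z_1$
\[
\Big|\ln\big|\E(e^{zG}\mid M=n)\big|-\ln\big|\E e^{zG}\big|\Big|\le\frac Cn\big(1+N|z|^2\big)^2 .
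\]
\end{proposition}

\begin{proof}
Put $f(\zeta)=e^\zeta-1-\zeta$, $g(\zeta)=H(z,\zeta)/n$, $t_0=\zeta_0/4$ and $\alpha=N|z|^2/n$. As $N\le\kappa_dn$, we can make $\alpha$ as small as we wish by the choice of $z_1$. By Cauchy's estimates, $g$, $g'$ and $g''$ are $O(\alpha)$ on $|\zeta|\le2t_0$. Let $p_n=2\pi\P(M=n)=\int_{-\pi}^\pi e^{nf(it)}dt$, which is at least $cn^{-1/2}$. Fourier inversion and Proposition~\ref{prop:polymer} give
\[
p_n\,\E(e^{zG}\mid M=n)=\int_{-t_0}^{t_0}e^{n(f+g)(it)}\,dt+O(e^{-cn}).
\]
Since $|f'(\zeta)|\ge|\zeta|/2$ for $|\zeta|\le t_0$, Rouch\'e's theorem provides a zero $\zeta_*$ of $f'+g'$ in this disc, and $\zeta_*=O(\alpha)$. Translate the segment of integration by $\zeta_*$. On the two connecting segments $\Re(f+g)\le\cos t_0-1+C\alpha\le-c$, so the cost is $O(e^{-cn})$.

The function $\Delta(t)=(f+g)(\zeta_*+it)-(f+g)(\zeta_*)-f(it)$ satisfies $\Delta(0)=\Delta'(0)=0$ and $\Delta''=O(\alpha)$, whence $|\Delta(t)|\le C\alpha t^2$. As $\Re f(it)\le-2t^2/\pi^2$, for small $\alpha$
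\[
\int_{-t_0}^{t_0}\big|e^{nf(it)}(e^{n\Delta(t)}-1)\big|\,dt\le C\int_\R n\alpha t^2e^{-cnt^2}dt\le C\alpha n^{-1/2}.
\]
We obtain
\[
\E(e^{zG}\mid M=n)=e^{n(f+g)(\zeta_*)}\big(1+O(\alpha+e^{-cn})\big)+O(e^{-cn}).
\]
Here $n(f+g)(\zeta_*)=H(z,0)+O(n\alpha^2)$. This is $O(n\alpha)$, so for small $\alpha$ the last error term can be absorbed in the bracket. The difference to be estimated is thus $O(n\alpha^2+\alpha+e^{-cn})$, as claimed.
\end{proof}

\subsection{Smoothness of the law}

\begin{proposition}\label{prop:smooth}
Let $\X=\R^d$ or $\T$. Then $\Var(G)\ge cN$. Moreover, there is a measure $\mu$, within $Ce^{-cN}$ of the law of $G$ in total variation, such that for every $\theta_0>0$
\begin{equation}\label{eq:cramer}
\int_{|\theta|\ge\theta_0}|\hat\mu(\theta)|^2d\theta\le C_{\theta_0}e^{-c_{\theta_0}N}.
\end{equation}
If $\X=\T$ and $v=n$, such a measure also exists for the law of $G$ given $M=n$.
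\end{proposition}

\begin{proof}
\emph{Step 1: a local configuration.} Let $e_0,\dots,e_d$ be the vertices of a regular simplex inscribed in the unit sphere, and $\mathbf e=(e_0,\dots,e_d)$. For $x$ near $0$ and $\mathbf y=(y_0,\dots,y_d)$ near $\mathbf e$, let $V_j(x,\mathbf y)$ be the volume of
\[
\big\{w:\ \|w-x\|\le\|w-y_j\|\le\|w-y_k\|\text{ for all }k\ne j\big\}.
\]
This is the region that $x$ takes from the cell of $y_j$ when it is added to $\mathbf y$. At $(0,\mathbf e)$ it is a non-degenerate simplex, and the union of the $d+1$ regions is the simplex $\{\max_jw\cdot e_j\le1/2\}$, of circumradius $d/2$. So near $(0,\mathbf e)$ the regions are simplices contained in $B(0,d)$, with vertices that vary smoothly, and the $V_j$ are smooth.

By symmetry, $\nabla_xV_j(0,\mathbf e)$ is a multiple of $e_j$. Since $V_j(te_j,\mathbf e)=(1+t)^dV_j(0,\mathbf e)$, it equals $d\,V_0(0,\mathbf e)\,e_j$. Take $\epsilon,\epsilon_0,\dots,\epsilon_d\in\{0,1\}$, with $\epsilon_0,\dots,\epsilon_d$ not all equal. Up to a factor, the only linear relation between the $e_j$ is $\sum e_j=0$. Hence
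\[
\nabla_x\sum_j(\epsilon-\epsilon_j)V_j(0,\mathbf e)=-d\,V_0(0,\mathbf e)\sum_j\epsilon_je_j\ne0 .
\]
We can therefore fix $\rho\in(0,1/2)$ such that each of these finitely many functions has an $x$-derivative at least $c$ in some fixed direction, whenever $x\in B(0,\rho)$ and $y_j\in B(e_j,\rho)$ for all $j$. If $X$ is uniform in $B(0,\rho)$, integration along that direction shows that $\sum_j(\epsilon-\epsilon_j)V_j(X,\mathbf y)$ has a density bounded by $C$.

Now let $\epsilon(\cdot)$ be any Borel function with values in $\{0,1\}$. The variable
\begin{equation}\label{eq:U}
U=\sum_j(\epsilon(X)-\epsilon_j)V_j(X,\mathbf y)
\end{equation}
always coincides with one of two variables of the preceding kind, so it also has a density bounded by $C$. Besides, $|U|\le C$. Its characteristic function $\varphi_U$ and its variance consequently satisfy
\begin{equation}\label{eq:Ubounds}
\Var(U)\ge c,\qquad \|\varphi_U\|_{L^2}\le C,\qquad \sup_{|\theta|\ge\theta_0}|\varphi_U(\theta)|\le1-c_{\theta_0}.
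\end{equation}
For the last bound, write $1-|\varphi_U(\theta)|=\E(1-\cos(\theta U-\alpha))$ with $\alpha$ real. The set of $t\in[-C,C]$ such that $\theta t-\alpha$ is within $r$ of $2\pi\mathbb Z$ has length at most $C_{\theta_0}r$, so for $r$ small enough $U$ avoids it with probability at least $1/2$.

\emph{Step 2: many independent copies.} Let $R=2d+2$. Say that $p\in\X$ is \emph{active} if $B(p,R)$ contains exactly $d+2$ points of $\eta$, namely a point $X_p$ in $B(p,\rho)$ and one point in each $B(p+e_j,\rho)$, and if $u$ is not constant on the latter $d+1$ points. By Lemma~\ref{lem:omega},
\[
\int_\X\P(p\text{ is active})\,dp\ge c\int_{B(e_0,\rho)}\int_{B(e_1,\rho)}\omega_A(y_1-y_0)\,dy_1\,dy_0\ge cN .
\]
Take a cubic grid in $\X$ with mesh between $4R$ and $8R$, and let $\mathcal A$ be the set of its active points. This set is almost surely finite, because $\eta\cap A$ is. Averaging over translations, we can choose the grid so that $\E|\mathcal A|\ge cN$. The balls $B(p,R)$ centred on the grid are disjoint, so by independence
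\begin{equation}\label{eq:active}
\E(1-t)^{|\mathcal A|}\le e^{-ctN},\qquad 0\le t\le1 .
\end{equation}
On a torus of volume $n$ these balls cover at most half of the space. Given the points inside them, the probability of $M=n$ is then at most $Cn^{-1/2}\le C\P(M=n)$. So \eqref{eq:active} holds conditionally on $M=n$, with an extra factor $C$.

Let $\eta'=\eta\setminus\{X_p:p\in\mathcal A\}$ and $\mathcal F=\sigma(\mathcal A,\eta')$. Given $\mathcal F$, the $X_p$ are independent and uniform in their balls. This remains true given $M=n$, as $M$ is $\mathcal F$-measurable. A point of $B(p,d)$ is closer to each of the $d+2$ points attached to $p\in\mathcal A$ than to anything outside $B(p,R)$. Hence
\[
G=G'+\sum_{p\in\mathcal A}U_p,
\]
where $G'$ is the value of $G$ for the configuration $\eta'$, and the $U_p$ are conditionally independent and of the form \eqref{eq:U}. By \eqref{eq:Ubounds}, $\Var(G)\ge\E\Var(G\mid\mathcal F)\ge c\,\E|\mathcal A|\ge cN$.

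Finally let $\mu=\P(G\in\cdot\,,\mathcal A\ne\emptyset)$. The missing mass is bounded by \eqref{eq:active} with $t=1$. Use the $L^2$ bound of \eqref{eq:Ubounds} for one of the $U_p$ and the uniform bound for the others. Minkowski's inequality gives $\|\hat\mu\|_{L^2(|\theta|\ge\theta_0)}\le C_{\theta_0}\E(1-c_{\theta_0})^{|\mathcal A|}$, and \eqref{eq:cramer} follows from \eqref{eq:active}. The conditional case is identical.
\end{proof}

\section{Voronoi approximation}\label{sec:voronoi}

We come back to the two original models, and write $\GP$ and $\GB$ when Poisson and binomial input have to be told apart. After a dilation, $\GP$ is the variable $G(A)$ on $\R^d$ with $A=n^{1/d}K$. With binomial input we assume from now on that $n\ge n_0(d,\delta)$. Recall that in this case $N_n\le\kappa_dn$.

\subsection{Variance and cumulants}

\begin{lemma}\label{lem:transfer}
For $|z|<z_0$,
\begin{equation}\label{eq:mgfP}
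\big|\ln|\E e^{z\GP}|\big|\le CN_n|z|^2 .
\end{equation}
If $K\subset[\delta,1-\delta]^d$, there is $z_2=z_2(d,\delta)>0$ such that for $|z|\le z_2$
\begin{equation}\label{eq:mgfB}
\big|\ln|\E e^{z\GB}|-\ln|\E e^{z\GP}|\big|\le\frac Cn\big(1+N_n|z|^2\big)^2 .
\end{equation}
For both inputs $|\E G_n|\le Ce^{-cN_n}$, and the law of $G_n$ is within $Ce^{-cN_n}$ in total variation of a measure satisfying \eqref{eq:cramer} with $N=N_n$.
\end{lemma}

\begin{proof}
Suppose that $A$ lies in a cube $\Omega$ of volume $v$, at distance at least $2r:=\delta v^{1/d}$ from $\partial\Omega$. A sample in $\Omega$ gives three approximations of $A$: one in $\Omega$, one in the torus obtained by gluing opposite faces, and one in $\R^d$ after adding arbitrary points outside $\Omega$. They coincide as soon as every point of $\Omega$ is at Euclidean distance less than $r$ from the sample. Indeed, a point $y\in\Omega$ with $d(y,\partial\Omega)\ge r$ then has the same nearest neighbour in the three settings. For any other $y\in\Omega$, none of the three nearest neighbours is in $A$. By convexity, no cell in $\R^d$ with nucleus in $A$ can then leave $\Omega$. Cutting $\Omega$ into a bounded number of cubes of diameter less than $r$, we see that this condition fails with probability at most $Ce^{-cv}$, both for a Poisson sample of intensity $1$ and for $v$ uniform points.

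If $A$ is bounded, take $\delta=1/4$ and let $\Omega$ grow to $\R^d$. The variables $G$ on the tori converge in law to $G(A)$. By \eqref{eq:Hbound}, $e^{zG}$ is uniformly integrable for each $|z|<z_0$, and \eqref{eq:mgfP} follows. For unbounded $A$, apply the same reasoning to $A_j=A\cap B(0,j)$, noting that $G(A_j)\to G(A)$ almost surely and $N(A_j)\to N(A)$.

Now take $\Omega=[0,n^{1/d}]^d$, and let $G$ refer to the corresponding torus. We have coupled $\GP$ with $G$, and $\GB$ with $G$ conditioned on $M=n$, so that they differ with probability at most $Ce^{-cn}$. For small $|z|$, each of these four variables $U$ has $\|e^{zU}\|_{L^2}\le e^{Cn|z|}$, by \eqref{eq:mgfP} or because $|U|\le n$. The Cauchy-Schwarz inequality gives, for $z_2$ small,
\[
|\E e^{z\GP}-\E e^{zG}|+|\E e^{z\GB}-\E(e^{zG}\mid M=n)|\le Ce^{-cn}.
\]
By Propositions~\ref{prop:polymer} and~\ref{prop:saddle}, the two expectations on the torus have modulus at least $ce^{-Cn|z|^2}$. After decreasing $z_2$, the relative errors are therefore $O(e^{-cn})$ too, and \eqref{eq:mgfB} follows from Proposition~\ref{prop:saddle}. Lastly, $\E\GP=0$, and the coupling together with \eqref{eq:unbiased} gives $|\E\GB|\le Cne^{-cn}$. The required measure is provided by Proposition~\ref{prop:smooth}, directly for $\GP$ and through the coupling for $\GB$.
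\end{proof}

\begin{theorem}\label{th:var}
Assume that $N_n\ge1$. For both inputs and every $m\ge2$,
\[
cN_n\le\sigma_n^2\le CN_n,\qquad |\gamma_m(G_n)|\le C^m\,m!\,N_n .
\]
If $K\subset[\delta,1-\delta]^d$, then moreover
\begin{equation}\label{eq:compare}
|\gamma_m(\GB)-\gamma_m(\GP)|\le CN_n^{m/2}/n\qquad\text{for }m=2,3 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, $\E e^{zG_n}$ has no zero in a fixed disc. It has there a holomorphic logarithm, whose real part is bounded in absolute value by $CN_n$. Any function $f$ holomorphic near $\{|z|\le r\}$ satisfies
\[
|f^{(m)}(0)|\le2\,m!\,r^{-m}\max_{|z|=r}|\Re f(z)|,\qquad m\ge1 .
\]
This gives the upper bounds. Applied to the difference of the two logarithms with $r=cN_n^{-1/2}$, it turns \eqref{eq:mgfB} into \eqref{eq:compare}. The lower bound on $\sigma_n^2$ comes from Proposition~\ref{prop:smooth} for Poisson input, and then from \eqref{eq:compare} for binomial input, provided $n_0$ is large.
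\end{proof}

\begin{remark}
For small real $z$, Lemma~\ref{lem:transfer} gives $\E e^{zG_n}\le Ce^{CN_nz^2}$ with either input. Markov's inequality then yields the Bernstein-type bound
\begin{equation}\label{eq:bernstein}
\P(|G_n|\ge t)\le C\exp\big(-c\min(t^2/N_n,\,t)\big),\qquad t>0 .
\end{equation}
\end{remark}

\subsection{Asymptotic normality}

Define polynomials $P_j$ by the following identity of formal series in $t$, and the Edgeworth densities $\psi_k$ from them:
\[
\exp\Big(\sum_{j\ge1}\frac{\gamma_{j+2}(W_n)}{(j+2)!}\,x^{j+2}t^j\Big)=\sum_{j\ge0}P_j(x)t^j,\qquad \psi_k=\sum_{j=0}^kP_j\Big(-\frac{d}{dx}\Big)\phi .
\]
Thus $\psi_0=\phi$ and $\psi_1(x)=\phi(x)\big(1+\gamma_3(W_n)(x^3-3x)/6\big)$.

\begin{theorem}\label{th:edge}
Assume that $N_n\ge1$. For both inputs and every $m\ge0$,
\[
\sup_{B\subset\R\textnormal{ Borel}}\left|\P(W_n\in B)-\int_B\psi_m\right|\le C_m\,N_n^{-(m+1)/2}.
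\]
In particular \eqref{eq:main} and \eqref{eq:exact} hold, and
\begin{equation}\label{eq:tv3}
\dTV(W_n,Z)\le C\big(|\gamma_3(W_n)|+N_n^{-1}\big).
\end{equation}
\end{theorem}

\begin{proof}
Write $N=N_n$ and $k=m+1$. By Theorem~\ref{th:var}, $|\gamma_j(W_n)|\le C^jj!\,N^{1-j/2}$. Hence $P_j$, which has degree at most $3j$, has coefficients bounded by $C_jN^{-j/2}$. It also follows that, for some small constant $c_1$, for real $\xi$ and complex $t$,
\[
g(t):=\sum_{j\ge1}\frac{\gamma_{j+2}(W_n)}{(j+2)!}(i\xi)^{j+2}t^j\qquad\text{satisfies}\qquad|g(t)|\le\frac{\xi^2}4\quad\text{when }|t\xi|\le2c_1\sqrt N .
\]
Let $0<|\xi|\le c_1\sqrt N$. Then $\E e^{i\xi W_n}=\exp(i\xi\E W_n-\xi^2/2+g(1))$, and Cauchy's estimate for $e^g$ gives $|P_j(i\xi)|\le e^{\xi^2/4}\big(|\xi|/(2c_1\sqrt N)\big)^j$. Since $\hat\psi_k(\xi)=e^{-\xi^2/2}\sum_{j\le k}P_j(i\xi)$ and $|\E W_n|\le Ce^{-cN}$, summing over $j>k$ yields
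\begin{equation}\label{eq:lowfreq}
\big|\E e^{i\xi W_n}-\hat\psi_k(\xi)\big|\le C_k\,e^{-\xi^2/4}\big(|\xi|^{k+1}N^{-(k+1)/2}+|\xi|e^{-cN}\big).
\end{equation}

Let $\mu$ be the image under $x\mapsto x/\sigma_n$ of the measure of Lemma~\ref{lem:transfer}. On $|\xi|\le c_1\sqrt N$, the function $\hat\mu$ differs from $\E e^{i\xi W_n}$ by at most $Ce^{-cN}$. On $|\xi|>c_1\sqrt N$ we have $|\xi|/\sigma_n\ge c$, so by \eqref{eq:cramer} the $L^2$ norm of $\hat\mu$ on this set is at most $Ce^{-cN}$. That of $\hat\psi_k$ is at most $C_ke^{-cN}$. By \eqref{eq:lowfreq} and Plancherel's theorem, $\mu$ has a density $p$ with $\|p-\psi_k\|_{L^2}\le C_kN^{-(k+1)/2}$. Treating $[-N,N]$ and its complement separately, we get for every Borel set $B$
\begin{align*}
\Big|\P(W_n\in B)-\int_B\psi_k\Big|&\le Ce^{-cN}+\sqrt{2N}\,\|p-\psi_k\|_{L^2}+\P(|W_n|>N)+\int_{|x|>N}|\psi_k|\\
&\le C_kN^{-k/2},
\end{align*}
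where \eqref{eq:bernstein} was used for the third term. As $\|\psi_k-\psi_m\|_{L^1}\le C_kN^{-k/2}$, the expansion is proved.

The case $m=0$ gives \eqref{eq:main} and the case $m=1$ gives \eqref{eq:tv3}. For \eqref{eq:exact}, note that $\int_{-\infty}^x(\psi_1-\phi)=\gamma_3(W_n)(1-x^2)\phi(x)/6$, whose modulus is largest at $x=0$.
\end{proof}

\begin{corollary}\label{cor:clt}
For both inputs, the following assertions hold.
\begin{enumerate}
\item Under \eqref{eq:H}, $\dTV(W_n,Z)\le C_Kn^{-s/2d}$.
\item If $d\ge2$, every $K$ satisfies \eqref{eq:univ}, and $W_n\to Z$ in total variation.
\item If $d=1$ and $K$ is a finite union of intervals up to a null set, then $W_n$ does not converge in law to $Z$. For every other $K\subset\R$, $W_n\to Z$ in total variation.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive statements follow from \eqref{eq:main} and Section~\ref{sec:contact}; the bound \eqref{eq:univ} is trivial when $n\Vol(K)$ is below a constant. Suppose that $K$ is a union of $k$ intervals with disjoint closures. The rescaled distances from the endpoints to the nearest sample points on either side converge to independent standard exponential variables. So $G_n$ converges in law to a sum of $2k$ independent half-differences of such variables, with characteristic function $(1+\theta^2/4)^{-2k}$. This law is not Gaussian, and $\sigma_n\asymp1$.
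\end{proof}

\begin{example}
Up to a null set, the set $K_{\text{cantor}}$ of \cite{LV} is the union of intervals $A_k$, $k\ge1$, where $A_k$ is a gap of length $3^{-k-1}$ of the triadic Cantor set. Choose $m$ with $3^{-m-2}<1/n\le3^{-m-1}$. The intervals $A_1,\dots,A_m$ have lengths and mutual distances at least $1/n$, so $N_n(A_1\cup\dots\cup A_m)=m$. The other intervals have total length less than $3/(2n)$. By \eqref{eq:Nbasic}, $N_n=\log_3n+O(1)$. For binomial input we first shrink the set into $(0,1)$, which does not affect this estimate. Therefore
\[
\Var(\Vol(K_\chi))\asymp n^{-2}\ln n,\qquad \dTV(W_n,Z)\le C(\ln n)^{-1/2}.
\]
This proves the central limit theorem suggested by the simulations of \cite{LV}. In logarithmic coordinates $n^{-2}\ln n$ has slope $-2+1/\ln n$, which may account for the exponent $-1.8$ observed there.
\end{example}

\subsection{Sets of finite perimeter}

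To make use of \eqref{eq:exact} and \eqref{eq:tv3} we need to know how the cumulants depend on the set. In the next lemma $\X=\R^d$.

\begin{lemma}\label{lem:Gamma}
For $m=2,3$ there is a finite signed measure $\Gamma_m$ on $(\R^d)^m$ such that for every $A$ of finite volume
\begin{equation}\label{eq:Gamma}
\gamma_m(G(A))=\int\Vol\Big(\bigcap_{i\le m}(A-h_i)\Big)\,\Gamma_m(dh).
\end{equation}
The measure $|\Gamma_m|$ has moments of all orders, and $\Gamma_m$ is invariant when the same orthogonal map is applied to all the $h_i$. Any function of polynomial growth which does not depend on one of the $h_i$ has integral zero. Finally, $\Gamma_3(\{h_1=h_2=h_3\})>0$.
\end{lemma}

\begin{proof}
For $y=(y_1,\dots,y_m)$ with $y_1=0$, put
\[
\Gamma^y=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\bigotimes_{J\in\Pi}\textnormal{Law}\big((\pi(y_i))_{i\in J}\big),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$. The integral of $f_1\otimes\dots\otimes f_m$ against $\Gamma^y$ is the joint cumulant of the $f_i(\pi(y_i))$. It vanishes if one $f_i$ is constant, so every marginal of $\Gamma^y$ on $m-1$ coordinates is zero.

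Let $D$ be the diameter of $\{y_1,\dots,y_m\}$. These points split into two groups at distance at least $D/2$. Replace $\pi(y_i)$ by $y_i$ whenever $\eta\cap B(y_i,D/4)=\emptyset$. The two groups of variables become independent, so the corresponding measure is zero. Hence $|\Gamma^y|$ has mass at most $Ce^{-cD^d}$. Each term of $\Gamma^y$ has the laws of the $\pi(y_i)$ as marginals, so $\int\|h\|^{2p}d|\Gamma^y|\le C_p(1+D)^{2p}$. By the Cauchy-Schwarz inequality, $\int\|h\|^pd|\Gamma^y|\le C_p(1+D)^pe^{-cD^d}$.

Set $\Gamma_m=\int\Gamma^y\,dy_2\cdots dy_m$. The assertions on moments and marginals follow from the above, and the invariance from that of $\eta$. Formula \eqref{eq:Gamma} results from expanding the moments of $\int u(\pi(y))\,dy$ by Fubini's theorem and using stationarity. The law of $\pi(y_i)$ has no atom, so for $m=3$ only the one-block partition charges the diagonal. Its mass is $\int\P(\pi(0)=\pi(y_2)=\pi(y_3))\,dy_2\,dy_3>0$.
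\end{proof}

\begin{theorem}\label{th:per}
There is $b_d>0$ such that, for both inputs and every $K$,
\[
n^{1+1/d}\,\Var(\Vol(K_\chi))\longrightarrow b_d\,\Per(K)\in(0,\infty].
\]
Let $d\ge2$. If $\Per(K)<\infty$, then $\dTV(W_n,Z)=o(n^{-(d-1)/2d})$. If $K$ is a compact domain with $\mathcal C^2$ boundary, then \eqref{eq:smooth} holds.
\end{theorem}

\begin{proof}
If $\Per(K)=\infty$ the claim follows from Theorem~\ref{th:var} and Proposition~\ref{prop:growth}. Assume that $\Per(K)<\infty$ and put $t=n^{1/d}$, so that $N_n\asymp t^{d-1}$. Write $F_h=\{h_1,h_2,h_3\}$. In \eqref{eq:Gamma} we may change $h$ into $-h$ and add terms involving fewer than $m$ variables. By inclusion-exclusion,
\begin{align*}
t^{1-d}\gamma_2(\GP)&=-\frac12\int t\,\omega_K\big((h_1-h_2)/t\big)\,\Gamma_2(dh),\\
t^{1-d}\gamma_3(\GP)&=\int t\big(\Vol(K+t^{-1}F_h)-\Vol(K)\big)\,\Gamma_3(dh).
\end{align*}
Both integrands are bounded by $C_K\|h\|$. By \eqref{eq:Gal} the first expression tends to $b_d\Per(K)$, where $b_d=-\frac12\int|(h_1-h_2)\cdot\nu|\,\Gamma_2(dh)$ does not depend on the unit vector $\nu$. Theorem~\ref{th:var} shows that $b_d>0$, and \eqref{eq:compare} that the limit is the same for binomial input.

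For every unit vector $\nu$, the symmetry $h\mapsto-h$ gives
\begin{equation}\label{eq:cancel}
\int\max_i(h_i\cdot\nu)\,d\Gamma_3=\frac12\int\Big(\max_i(h_i\cdot\nu)-\min_i(h_i\cdot\nu)\Big)d\Gamma_3=\frac14\sum_{i<j}\int|(h_i-h_j)\cdot\nu|\,d\Gamma_3=0,
\end{equation}
since each term of the last sum involves two variables only. With \eqref{eq:KR} we obtain $\gamma_3(\GP)=o(t^{d-1})$.

Now let $\partial K$ be of class $\mathcal C^2$. For a set $F$ of at most three points and $r=\max_{h\in F}\|h\|$, we claim that
\begin{equation}\label{eq:C2}
\Big|\Vol(K+F)-\Vol(K)-\int_{\partial K}\max_{h\in F}\,(h\cdot\nu)\,d\mathcal H^{d-1}\Big|\le C_Kr^2 .
\end{equation}
This is clear unless $r$ is small. For small $r$, the sets $K$ and $K+F$ agree outside the tube of points $y=x+a\nu(x)$, $x\in\partial K$, $|a|\le2r$, and these coordinates have Jacobian $1+O(r)$. The signed distance from $y-h$ to $\partial K$ is $a-h\cdot\nu(x)+O(r^2)$. So, inside the tube, $K+F$ lies between the two sets $\{a\le\max_{h\in F}h\cdot\nu(x)\pm C_Kr^2\}$, which proves \eqref{eq:C2}. Together with \eqref{eq:cancel} it gives $\gamma_3(\GP)=O(t^{d-2})$.

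Finally, by \eqref{eq:tv3} and \eqref{eq:compare}, $\dTV(W_n,Z)\le C\big(|\gamma_3(\GP)|N_n^{-3/2}+N_n^{-1}\big)$ for both inputs. Inserting the two estimates of $\gamma_3(\GP)$ completes the proof.
\end{proof}

\begin{remark}
We do not prove that \eqref{eq:smooth} is sharp. By Theorem~\ref{th:edge} this depends on whether further coefficients in the third and fourth cumulants vanish, and we have not computed them.
\end{remark}

\subsection{Examples attaining the rate}

The cancellation \eqref{eq:cancel} reflects the symmetry between the two sides of a flat boundary. A sparse cloud of small balls has no such symmetry, and using clouds at many scales shows that the exponent $s/2d$ is optimal on the whole range $d-1\le s<d$. The case $s=0$, $d=1$ is already covered by Corollary~\ref{cor:clt}.

\begin{theorem}\label{th:sharp}
Let $d-1<s<d$. There is a compact set $K\subset(0,1)^d$, equal to the closure of its interior and satisfying \eqref{eq:H}, such that for both inputs
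\[
\limsup_{n\to\infty}\,n^{s/2d}\,\dK(W_n,Z)>0 .
\]
If $s=d-1\ge1$, then for every positive sequence $\alpha_n\to0$ there is such a set with $\limsup\alpha_n^{-1}n^{s/2d}\dK(W_n,Z)>0$.
\end{theorem}

\begin{proof}
Write $T(A)=\gamma_3(G(A))$. We begin with three consequences of Lemma~\ref{lem:Gamma}.

(a) \emph{There is an integer $L\ge2$ such that $T(A)\ge cm$ whenever $A$ is a union of $m$ balls of radius $1/L$ whose centres are at least $L$ apart.} Indeed, the integrand in \eqref{eq:Gamma} is at most $\Vol(A)$, equals $\Vol(A)$ on the diagonal, and vanishes when $2/L<\diam(F_h)<L-2/L$. The diagonal has positive mass, and the $|\Gamma_3|$-mass of the remaining region tends to $0$ as $L\to\infty$.

(b) \emph{If $A\cap A'=\emptyset$, then $|T(A\cup A')-T(A)|\le CN(A')$.} With $u_i=u(y+h_i)$ we have $T(A)=-\iint u_1(1-u_2u_3)\,dy\,\Gamma_3(dh)$. Adding $A'$ leaves the integrand unchanged if all or none of the $y+h_i$ belong to $A'$. The other $y$ have volume at most $\omega_{A'}(h_1-h_2)+\omega_{A'}(h_1-h_3)$, and Lemma~\ref{lem:omega} applies.

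(c) \emph{If $d(A,A')\ge D$, then $|T(A\cup A')-T(A)-T(A')|\le CD^{-d}\Vol(A\cup A')$.} This follows from Markov's inequality for $|\Gamma_3|$, because the integrand in \eqref{eq:Gamma} is additive when $\diam(F_h)<D$.

For $r>0$ and $m\ge1$, divide a cube into $\lceil m^{1/d}\rceil^d$ cubes of side $L^2r$, and put a closed ball of radius $r$ at the centre of each. We call the union of these balls an \emph{$(r,m)$-cloud}. It has between $m$ and $2^dm$ balls, and the large cube has side at most $Crm^{1/d}$. Property (a) applies to its dilation by $n^{1/d}$ when $n=(Lr)^{-d}$.

By \eqref{eq:exact} and Theorem~\ref{th:var}, for both inputs
\begin{equation}\label{eq:lower}
\dK(W_n,Z)\ge c\,T(n^{1/d}K)\,N_n^{-3/2}-CN_n^{-1}.
\end{equation}

\emph{The case $s>d-1$.} Let $b$ be a large multiple of $L$, $r_k=b^{-k}$, and let $K_k$ be an $(r_k,r_k^{-s})$-cloud. The sides of the corresponding cubes are at most $Cr_k^{1-s/d}$. For $k_0$ large, the cubes with $k\ge k_0$ can therefore be lined up side by side in $[1/4,3/4]^d$. Let $K$ be the union of these clouds and of their limit point.

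The clouds with $r_k\ge r$ contribute at most $Cr\sum_{r_k\ge r}r_k^{d-1-s}\le C_Kr^{d-s}$ to $\Vol(\partial K_r)$. The others lie in a ball of radius $C_Kr^{1-s/d}$, so $\Vol(\partial K_r)\le C_Kr^{d-s}$. If $k$ is the last index with $r_k\ge n^{-1/d}$, each ball of $K_k$ contributes at least $c$ to $N_n$, so $N_n\ge c_Kn^{s/d}$. Hence \eqref{eq:H} holds.

Take $n=(Lr_k)^{-d}$, which is an integer. A ball of radius $\rho$ has $N\le C\min(\rho^d,\rho^{d-1})$. From (a), (b) and \eqref{eq:Nbasic},
\[
T(n^{1/d}K)\ge r_k^{-s}\Big(c-C\sum_{j\ge1}\big(b^{-j(d-s)}+b^{-j(s-d+1)}\big)\Big),
\]
where $c$ and $C$ do not depend on $b$. For $b$ large this is at least $c_Kn^{s/d}$, and \eqref{eq:lower} gives the result.

\emph{The case $s=d-1\ge1$.} We may assume that $\alpha_n\ge n^{-s/4d}$. Fix disjoint closed balls $B_k\subset[1/4,3/4]^d$ whose centres $x_k$ converge along a segment. For integers $n_k$ to be chosen, put $r_k=n_k^{-1/d}/L$ and $m_k=2^{-k}r_k^{-s}$. If $n_k$ is large, then $m_k\ge1$ and the $(r_k,m_k)$-cloud $K_k$ centred at $x_k$ is contained in $B_k$, because it lies within $\rho_k=C(2^{-k}r_k)^{1/d}$ of $x_k$. Let $K$ be the closure of $\bigcup K_k$.

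The clouds with $r_k\ge r$ contribute at most $Cr\sum2^{-k}$ to $\Vol(\partial K_r)$. The $r$-neighbourhoods of the others are covered by the balls $B(x_k,2\rho_k)$ and the $2r$-neighbourhood of the segment, of total volume at most $C(r+r^{d-1})\le Cr$. With Proposition~\ref{prop:growth} this gives \eqref{eq:H}.

The $n_k$ are chosen in turn. Once $K_1,\dots,K_{k-1}$ are fixed, their union $K'$ has finite perimeter, so $T(n_k^{1/d}K')=o(n_k^{s/d})$ as $n_k\to\infty$, by the proof of Theorem~\ref{th:per}. By (a) and (c),
\[
T\big(n_k^{1/d}(K'\cup K_k)\big)\ge\big(c\,2^{-k}-o(1)\big)n_k^{s/d},
\]
which exceeds $\alpha_{n_k}n_k^{s/d}+1$ if $n_k$ is large. If the later $n_j$ grow fast enough, the later clouds have so little volume that by (b) and \eqref{eq:Nupper} they change this value by at most $1$. Hence $T(n_k^{1/d}K)\ge\alpha_{n_k}n_k^{s/d}$ for all $k$, and \eqref{eq:lower} concludes the proof.
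\end{proof}

\end{document}
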